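\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bx}{{\mathbf x}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Density of Abelian functions]
{Density of Abelian Functions among All Solutions of the KP and
Boussinesq Equations}
\author{Claude}
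\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study how far the generalized Weierstrass $\sigma$ and $\wp$
  functions are characterised by the simplest of their differential
  equations. We prove that an entire function of three variables
  satisfies the bilinear KP equation if and only if it is a locally
  uniform limit of the solutions given by $\sigma$-functions of cyclic
  $(n,s)$ curves. We then show that every smooth solution of the KP-I
  or KP-II equation on a convex open subset of $\R^3$ is a limit, with
  all derivatives on compact sets, of finite-gap solutions, and also of
  rational solutions. No periodicity, decay, growth or smallness
  condition is imposed. For the Boussinesq equation the same results
  hold with cyclic trigonal curves.
\end{abstract}

\maketitle

\section{Introduction}
A large part of the explicit theory of Abelian functions is devoted to
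finding the differential equations which they satisfy. This paper is
about the converse problem of describing all solutions of such an
equation. The elliptic case shows what to hope for. The functions of
Weierstrass satisfy
\begin{equation}
  \wp(u)=-\frac{d^2}{du^2}\ln\sigma(u),\qquad
  \wp''=6\wp^2-\tfrac12 g_2, \label{WP}
\end{equation}
and every solution of the second equation is a translate of an
elliptic $\wp$-function, or a limit of such translates.

The $\sigma$-function was extended to higher genus by Klein and Baker
\cite{ba97}, and to $(n,s)$ curves by Buchstaber, Enolski and Leykin
\cite{bel99,bel00}. For the cyclic trigonal curve of genus four,
Baldwin, Eilbeck, Gibbons and \^Onishi \cite{bego} listed many
analogues of (\ref{WP}) for the functions
$\wp_{ij}=-\partial_i\partial_j\ln\sigma$. The first is
\begin{equation}
  \wp_{4444}-6\wp_{44}^2=-3\wp_{33}. \label{Q4444}
\end{equation}
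With $F=\ln\sigma$, $x=u_4$ and $y=u_3$, this is the Boussinesq
equation, the $t$-independent case of
\begin{equation}
  \cN(F):=F_{xxxx}+6F_{xx}^2+3F_{yy}-4F_{xt}=0. \label{pot}
\end{equation}
In terms of $\tau=e^F$, equation (\ref{pot}) takes the bilinear form
\begin{equation}
  \tau\tau_{xxxx}-4\tau_x\tau_{xxx}+3\tau_{xx}^2
  +3(\tau\tau_{yy}-\tau_y^2)-4(\tau\tau_{xt}-\tau_x\tau_t)=0, \label{bil}
\end{equation}
and $U=2F_{xx}(x,\kappa y,t)$ satisfies the Kadomtsev--Petviashvili
equation
\begin{equation}
  (4U_t-6UU_x-U_{xxx})_x=3\kappa^2U_{yy}, \label{KP}
\end{equation}
called KP-I for $\kappa=\sqrt{-1}$ and KP-II for $\kappa=1$. Every
curve gives solutions, known as finite-gap solutions \cite{kr77}, and
the equation singles out Jacobians among indecomposable principally
polarised Abelian varieties \cite{sh86}. The general solution, however,
involves arbitrary functions. The analogue of the elliptic statement
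is therefore that the solutions coming from curves of all genera should
be \emph{dense}.

Results of this kind are known under periodic boundary conditions,
from the spectral theory of Marchenko and Ostrovskii \cite{mo75} for
the KdV equation and of Krichever \cite{kr89} for KP-II. Segal and
Wilson \cite{sw85} showed that rational solutions are dense among the
solutions given by their Grassmannian, for which the wave function
converges. Without such hypotheses there are formal results. Dubrovin
\cite{du18} approximated any KdV tau function by hyperelliptic theta
functions in the topology of formal series. Quaschner and Steneker
\cite{qs26} matched arbitrary jets of initial data by finite-gap
solutions for several equations in two variables, and raised the
question of uniform convergence.

Here we prove density for the KP equation with no side conditions.
\emph{Every entire solution of} (\ref{bil}) \emph{is a locally uniform
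limit of solutions given by $\sigma$-functions of cyclic curves}
(Theorem \ref{entire}). \emph{Every smooth solution of} (\ref{KP})
\emph{on a convex open set is a limit of finite-gap solutions, with all
derivatives on compact subsets} (Theorem \ref{smooth}). In both cases
rational solutions may be used instead. \emph{For the Boussinesq
equation, cyclic trigonal curves suffice} (Theorem \ref{trigonal}), so
the single relation (\ref{Q4444}) describes exactly the closure of
their $\sigma$-functions as functions of the last two coordinates.
These are nonlinear counterparts of Malgrange's theorem \cite{ma56}
that exponential polynomials are dense among the solutions of a linear
equation with constant coefficients on a convex set.

We use the Grassmannian of Sato \cite{sa81}, but the wave function of
an entire solution need not converge. For equations in two variables,
Domrin \cite{do10,do21} measured such divergence by Gevrey classes and
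obtained tau functions entire in $x$. We borrow this idea. Three
further steps are needed. The first is a Gevrey estimate which passes
through the zeros of $\tau$, with a rate independent of the solution.
This estimate is too weak for the $t$-flow to act on the Grassmannian.
The second step avoids that flow: the points of the Grassmannian along
the $t$-axis form a free module of rank three over the differential
operators in $t$, and we truncate three generators of this module. The
third step is to approximate smooth solutions by holomorphic ones,
although the Cauchy problem in $x$ is ill-posed for smooth data.

Our approximating solutions are in general complex, and may have poles
outside the given compact set. We do not know when they can be chosen
real and regular everywhere. Nor do we treat holomorphic solutions on
an arbitrary convex domain of $\C^3$.

In section 2 we show that Wronskians are limits of $\sigma$-functions.
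The wave function of a solution is constructed in section 3, estimated
in section 4, and truncated in section 5. The approximation theorems
for entire and smooth solutions are proved in sections 6 and 7, and
section 8 returns to cyclic trigonal curves.

\section{The sigma function and Wronskians}
Let $n<s$ be coprime, with $n=3$ or $n\ge5$. We consider a non-singular
cyclic curve
\begin{equation}
  Y^n=X^s+\lambda_{s-1}X^{s-1}+\dots+\lambda_0, \label{curve}
\end{equation}
of genus $g=(n-1)(s-1)/2$, with its function $\sigma(u_1,\dots,u_g)$.
The Sato weights of the $u_i$ are the gaps $w_1>\dots>w_g=1$ at
infinity. Define polynomials $p_k$ by
\[
  \exp\sum_{j\ge1}t_jz^j=\sum_{k\ge0}p_k(t_1,t_2,\dots)z^k.
\]
The Schur--Weierstrass polynomial $S$ is, up to sign, the Wronskian of
$p_{w_1},\dots,p_{w_g}$ with respect to $t_1$. It depends only on the
variables $u_i=t_{w_i}$ \cite{bel99}. We use the normalisation of
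$\sigma$ in \cite{na10}, and two results proved there.
\begin{enumerate}
\item[(i)] The terms of lowest weight $d$ in $\sigma$ are $S$. Thus
  $\epsilon^{-d}\sigma(\epsilon^{w_1}u_1,\dots,\epsilon^{w_g}u_g)$
  tends to $S(u)$ locally uniformly as $\epsilon\to0$.
\item[(ii)] For suitable constants, the function
  $\exp(-\sum c_jt_j+\frac12\sum q_{jk}t_jt_k)\,\sigma(u)$, with
  $u_i=\sum_jb_{ij}t_j$, satisfies (\ref{bil}) in
  $(x,y,t)=(t_1,t_2,t_3)$. Here $b_{iw_i}=1$, and $b_{ij}$, $q_{jk}$
  are homogeneous polynomials in the coefficients of the curve, of
  degrees $j-w_i$ and $j+k$, where $\deg\lambda_j=n(s-j)$.
\end{enumerate}

\begin{definition}
A \emph{$\sigma$-solution} of the curve (\ref{curve}) is a function
\begin{equation}
  \tau(x,y,t)=c\,\sigma\big(v+(0,\dots,0,\epsilon^3t,\epsilon^2y,
  \epsilon x)\big), \label{sigsol}
\end{equation}
with $c\in\C$, $v\in\C^g$ and $\epsilon\neq0$. If $n=3$, the entry
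$\epsilon^3t$ is replaced by $0$.
\end{definition}

These functions do satisfy (\ref{bil}). Indeed, the constants $b_{ij}$,
$q_{jk}$ vanish unless their degree is a multiple of $n$. This
determines $b_{ij}$ for $j\le3$ and gives $q_{11}=q_{22}=q_{13}=0$.
Moreover (\ref{bil}) is invariant under the scaling by $\epsilon$. The
corresponding finite-gap solution of (\ref{KP}) is a restriction of the
Abelian function $-2\epsilon^2\wp_{gg}$.

We call a holomorphic function $\phi$ \emph{free} if $\phi_y=\phi_{xx}$
and $\phi_t=\phi_{xxx}$. The Wronskian $\Wr(\phi_1,\dots,\phi_N)$ of
free functions with respect to $x$ satisfies (\ref{bil})
\cite{sa81,fn83}. Let $\cP$ be the set of Wronskians of free
polynomials. It is invariant under translations.

\begin{lemma}\label{closure}
On a polydisc centred at $0$, possibly with infinite radii, the closure
of $\cP$ for locally uniform convergence contains all Wronskians of
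free functions. It is stable under multiplication by holomorphic
functions of $t$.
\end{lemma}

\begin{proof}
Give $x,y,t$ the weights $1,2,3$. The homogeneous components of a free
function are free, which proves the first statement. Put
$e_p=\exp(px+p^2y+p^3t)$. For $p\ne0$ the operator $\partial_x-p$ is
invertible on free polynomials, and
\[
  e_p\Wr(\phi_1,\dots,\phi_N)=
  \Wr\big(e_p,(\partial_x-p)^{-1}\phi_1,\dots,(\partial_x-p)^{-1}\phi_N\big).
\]
So the closure is stable under multiplication by $e_p$. The first three
power sums of three numbers take arbitrary values, so it is stable
under multiplication by the exponential of any linear form. Finally
$\phi=(x+2py+3p^2(t-t_0))e_p$ is free, and as $p\to\infty$,
\[
  \frac{\Wr(\phi_1,\dots,\phi_N,\phi)}{3p^{N+2}e_p}\longrightarrow
  (t-t_0)\Wr(\phi_1,\dots,\phi_N).
\]
Hence we may multiply by polynomials in $t$, and by their limits.
\end{proof}

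Let $M\subset\C[[z]]$ be a subspace of codimension $N$ which contains
$z^L\C[[z]]$ for some $L$, and let $\Lambda_1,\dots,\Lambda_N$ be a
basis of its annihilator. We write $\tau_M$ for the Wronskian of the
free polynomials $\Lambda_i(e^{xz+yz^2+tz^3})$. It is defined up to a
constant factor, and every non-zero element of $\cP$ has this form.
Passing to $zM$ replaces these polynomials by their primitives and the
constant $1$, so $\tau_{zM}=\tau_M$.

\begin{lemma}\label{tosigma}
If $z^nM\subset M$, $z^sM\subset M$ and $N\le g$, then $\tau_M$ is a
locally uniform limit of $\sigma$-solutions of the curve
{\rm(\ref{curve})}.
\end{lemma}

\begin{proof}
Replacing $M$ by $z^{g-N}M$, we may assume $N=g$. Put
$\mathcal R=\C[[z^n,z^s]]$. The $\mathcal R$-submodules of codimension
$g$ in $\C[[z]]$ form a subvariety of a Grassmannian, which is
homeomorphic to the compactified Jacobian of the rational curve whose
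only singularity is $Y^n=X^s$ \cite[Proposition 3.7]{be99}. For planar
singularities the line bundles are dense in the compactified Jacobian
\cite{aik77,re80}. Hence $M$ is a limit of free modules of codimension
$g$, that is, of modules $\exp(-\sum v_jz^j)\mathcal R$. The
annihilator of such a module is spanned by the forms which take $f$ to
the coefficient of $z^{w_i}$ in $f\exp(\sum v_jz^j)$. Its Wronskian is
therefore $S$, evaluated at $(v_1+x,v_2+y,v_3+t,v_4,\dots)$. By (i)
this is a limit of $\sigma$-solutions.
\end{proof}

\section{The wave function}

\begin{lemma}\label{zeros}
Let $\tau\not\equiv0$ be a holomorphic solution of {\rm(\ref{bil})}. If
$\tau_x$ vanishes on a component of the zero set of $\tau$, then $t$ is
constant on that component.
\end{lemma}

\begin{proof}
Near a general point of the component, $F=m\ln h+\text{holomorphic}$,
with $dh\ne0$. If $h_x\ne0$, the pole of order four in $\cN(F)$ gives
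$6m^2-6m=0$, so that $m=1$ and $\tau_x\neq0$. Otherwise we may take
$h=h(y,t)$. The only singular term of $\cN(F)$ is then $3m(\ln h)_{yy}$,
so $h_y=0$ on the component.
\end{proof}

Until the end of section 5 we fix $R,T>0$, denote the line $x=y=0$ by
$\ell$ and the circle $|t|=T$ by $\Gamma$, and assume the following.
\begin{enumerate}
\item[(H)] The function $\tau$ is a holomorphic solution of (\ref{bil})
  near the set $x=0$, $|y|\le R$, $|t|\le T$. On $\ell$, the functions
  $\tau$ and $\tau_x$ have no common zero with $|t|\le T$, and $\tau$
  has no zero on $\Gamma$.
\end{enumerate}
We work in a polydisc $\mathbf D$ slightly larger than this set. Its
$t$-disc $\Delta$ is chosen to contain no further zeros of
$\tau|_\ell$. There are holomorphic functions $\alpha,\beta$ on $\Delta$
with
\begin{equation}
  \alpha\tau+\beta\tau_x=1\quad\text{on }\ell. \label{bezout}
\end{equation}
Put $Z=\{\tau=0\}$ and $\Sigma=\{\tau=\tau_x=0\}$. By (H), $Z$ contains
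no plane $t=\text{const}$, so $\dim\Sigma\le1$ by Lemma \ref{zeros}.

With $F=\ln\tau$ and $U=2F_{xx}$, the Lax operators
\[
  L_2=\partial_x^2+U,\qquad
  L_3=\partial_x^3+\tfrac32U\partial_x+\tfrac34U_x+\tfrac32F_{xy}
\]
satisfy $[\partial_y-L_2,\partial_t-L_3]=-\frac12\partial_x\cN(F)=0$.
We look for a common formal solution $\chi\,e^{xz+yz^2+tz^3}$, where
$\chi=\sum_{k\ge0}\xi_kz^{-k}$. On $\chi$, the operators
$\partial_y-L_2$ and $\partial_t-L_3$ act as $\cL_2$ and $\cL_3$, where
\begin{gather*}
  \cL_2=\cA-2z\partial_x,\qquad
  4\cL_3=\cB-6z\partial_y+(3\partial_x+6z)\cL_2,\\
  \cA=\partial_y-\partial_x^2-U,\qquad
  \cB=4\partial_t-\partial_x^3-3\partial_x\partial_y-3U\partial_x-6F_{xy}.
\end{gather*}
The equations to be solved are thus
\begin{equation}
  2\partial_x\xi_{k+1}=\cA\xi_k,\qquad
  6\partial_y\xi_{k+1}=\cB\xi_k. \label{rec}
\end{equation}
By (\ref{pot}), they hold for $k=0,1$ with
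\begin{equation}
  \xi_0=1,\qquad \xi_1=-\frac{\tau_x}{\tau},\qquad
  \xi_2=\frac{\tau_{xx}-\tau_y}{2\tau}. \label{first}
\end{equation}

\begin{lemma}\label{wave}
The functions {\rm(\ref{first})} extend uniquely to a solution of
{\rm(\ref{rec})} such that each $\tau\xi_k$ is holomorphic in
$\mathbf D$ and, for $k\ge3$, $\xi_k|_\ell$ is a rational function of
$t$ which vanishes at infinity and has all its poles in $|t|<T$.
\end{lemma}

\begin{proof}
Suppose that $\xi_0,\dots,\xi_k$ have been found. We must integrate the
form $\omega=\frac12\cA\xi_k\,dx+\frac16\cB\xi_k\,dy$, in which $t$ is a
parameter.

This form is closed. Indeed, near a point outside $Z$ choose any
$\xi_{k+1},\xi_{k+2},\dots$ with $\cL_2\chi=0$. Then $\cL_2$ annihilates
\[
  4\cL_3\chi=(\cB\xi_k-6\partial_y\xi_{k+1})z^{-k}+O(z^{-k-1}),
\]
so the displayed coefficient is independent of $x$, as required.

Next we compute the residue of $\omega$, following Krichever
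\cite[Lemma 2.2]{kr06}. Near a point of $Z\setminus\Sigma$, let $Z$ be
given by $\hat x:=x-x_0(y,t)=0$, and write
\[
  U=-2\hat x^{-2}+U_0+U_1\hat x+\cdots,\qquad
  \xi_k=a\hat x^{-1}+b+c\hat x+\cdots.
\]
With a dot for $\partial_y$, the residue of $\cN(F)$ gives
$\ddot x_0=-2U_1$. We also have
\[
  \cA\xi_k=(\dot x_0a+2b)\hat x^{-2}+r_k\hat x^{-1}
  +(\dot b-\dot x_0c-U_1a-U_0b)+\cdots,
\]
where $r_k=\dot a-U_0a+2c$. If $r_k=0$, then $\frac12\cA\xi_k$ has an
$x$-primitive $\xi_{k+1}$ with at most a simple pole, and substituting
its coefficients gives
\[
  r_{k+1}=-\tfrac12\dot x_0r_k-(\tfrac12\ddot x_0+U_1)a=0.
\]
As $r_0=0$, all the residues vanish. The difference
$\cB\xi_k-6\partial_y\xi_{k+1}$ is independent of $x$, hence
holomorphic, and can be removed by adding a function of $(y,t)$ to
$\xi_{k+1}$. So near each point outside $\Sigma$, the form $\omega$ has
a primitive with at most a simple pole on $Z$.

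For all but countably many $t$, the slice of $\Sigma$ is discrete, and
its complement in the bidisc is simply connected. For these $t$, and by
continuity for all $t$, the form $\omega$ has no periods in the
complement of $Z$. For $t$ near any given $t_0$, integrate from a point
$(x_1,y_1)$ with $\tau(x_1,y_1,t_0)\ne0$. This gives a primitive $\xi$
such that $\tau\xi$ is holomorphic outside $\Sigma$, and hence across
$\Sigma$, which has codimension at least two. Two such primitives
differ by a holomorphic function of $t$, so they have the same
principal parts on $\ell$. Exactly one of them restricts on $\ell$ to
the sum of all these principal parts in $\Delta$. The primitives so
normalised patch together to give $\xi_{k+1}$.
\end{proof}

\section{Growth of the coefficients}
We shall estimate the $\xi_k$ in weighted norms of the kind introduced
by Nagumo \cite{na42}. The weight must be constant near the poles, so
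that the maximum principle applies, and yet strictly monotone along the
paths of integration.

\begin{lemma}\label{weight}
Given distinct non-zero points $y_1,\dots,y_J$, there are disjoint
closed discs $G_j$ centred at $y_j$, not containing $0$, and a real
function $h$ on $\C$ with Lipschitz constant at most $10$, such that
\begin{enumerate}
\item[(a)] $h(0)=0$, $h(y)\ge|y|$, and $h$ is constant on each $G_j$;
\item[(b)] each point outside the interiors of the $G_j$ is joined to
  $0$ by a path outside these interiors, along which $h$ decreases at
  least at unit rate with respect to arc length.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r>0$ so that the closed discs $G_j'$ of radius $2r$ about the
$y_j$ are disjoint and miss $0$, and let $G_j$ have radius $r$. Outside
the interiors of the $G_j'$, let $h(y)$ be the length of a shortest path
to $0$ avoiding these interiors. On $G_j$ put
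$h=r+\max_{\partial G_j'}h$, and interpolate linearly along the radii of
the annulus between. There the radial slope lies between $1$ and
$2\pi+1$, and the angular slope is at most $2$. The paths in (b) run
radially out of the annulus, if necessary, and then along a shortest
path. They give $h(y)\ge|y|$ outside the interiors of the $G_j$, and
hence inside also.
\end{proof}

\begin{proposition}\label{gevrey}
There is a constant $C$ such that, for $t$ in a neighbourhood of
$\Gamma$,
\[
  |\partial_x^j\xi_k(0,0,t)|\le C\big(8/\sqrt R\,\big)^k\sqrt{k!}
  \qquad(j=0,1,2,\ k\ge0).
\]
\end{proposition}

\begin{proof}
Below, $C$ denotes constants which may depend on $\tau$, $R$ and $T$,
but not on $k$.

\emph{A recurrence on the plane $x=0$.} Put $V=\frac12U_x-3F_{xy}$. From
(\ref{rec}) we obtain
\begin{align*}
  2z\chi_x&=\chi_y-\chi_{xx}-U\chi,\\
  z(3\chi_y-\chi_{xx})&=2\chi_t-2\chi_{xy}+V\chi-U\chi_x,\\
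  2z^2\chi_{xx}&=-2z\chi_{xy}-2\chi_{xxy}+2\chi_{xt}-z(U\chi)_x
   +(V\chi-U\chi_x)_x.
\end{align*}
The right hand side of the second line is
$\frac12(\cB-\partial_x\cA)\chi$. The third line is the $x$-derivative of
the second, with $\chi_{xxx}$ eliminated by means of the first. Let
$a_k,b_k,c_k,d_k$ be the restrictions to $x=0$ of $\xi_k$,
$\partial_x\xi_k$, $\partial_y\xi_k$, $\partial_x^2\xi_k$. Then
\begin{equation}
\begin{aligned}
  d_k&=-\partial_yb_{k-1}-\partial_yd_{k-2}+\partial_tb_{k-2}
    +[a_{k-1},b_{k-1},a_{k-2},b_{k-2},d_{k-2}],\\
  3c_k&=d_k-2\partial_yb_{k-1}+2\partial_ta_{k-1}+[a_{k-1},b_{k-1}],\\
  2b_{k+1}&=c_k-d_k+[a_k].
\end{aligned}\label{system}
\end{equation}
Here a bracket denotes a linear combination of its entries, whose
coefficients are independent of $k$ and holomorphic outside $Z$. All
four functions become holomorphic on multiplication by
$q=\tau^3|_{x=0}$.

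\emph{The norms.} For $t_i\in\Gamma$, apply Lemma \ref{weight} to the
zeros of $\tau(0,y,t_i)$ in $|y|\le R$, obtaining $h_i$ and discs
$G_{ij}$. Choose $\delta_i>0$ so small that the disc
$|t-t_i|\le2\delta_i$ lies in $\Delta$, and that for $t$ in this disc
all zeros with $|y|\le R$ are interior to the $G_{ij}$. Cover $\Gamma$
by finitely many discs $|t-t_i|<\delta_i$, and put
\[
  D_i(y,t)=1-\frac{h_i(y)}R-\max\Big(0,\frac{|t-t_i|}{\delta_i}-1\Big).
\]
Let $\Omega_i=\{D_i>0\}$, and let $\Omega_i'$ be its part outside the
interiors of the $G_{ij}$. On $\Omega_i'$ the function $\tau$ is bounded
away from zero. Define
\[
  \|f\|_k=\max_i\,\sup_{\Omega_i'}|qf|\,D_i^{k/2}.
\]
These norms decrease with $k$, and multiplication by the coefficients in
(\ref{system}) is bounded uniformly in $k$.

Suppose that $qf$ is holomorphic on each $\Omega_i$. Since $h_i$ is
constant on $G_{ij}$, the maximum principle gives
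$|qf|\le\|f\|_kD_i^{-k/2}$ on the whole of $\Omega_i$. About a point
where $D_i=D$, take the $y$-disc of radius $RD/(10(k+2))$, or the
$t$-disc of radius $\delta_iD/(k+2)$. On these discs
$|qf|\le2\|f\|_kD^{-k/2}$. Cauchy's inequality and the identity
$q\,\partial f=\partial(qf)-f\,\partial q$ give, for $k\ge1$,
\begin{equation}
  \|\partial_yf\|_{k+2}\le\Big(\frac{20k}R+C\Big)\|f\|_k,\qquad
  \|\partial_tf\|_{k+2}\le Ck\|f\|_k. \label{cauchy}
\end{equation}
We put $M_k=\max(\|b_{k+1}\|_k,\|c_k\|_k,\|d_k\|_k)$, which is finite.

\emph{The function $a_k$.} Let $k\ge3$. We integrate $c_k$ along the
paths of Lemma \ref{weight}(b). Since
$\int_0^\infty(D+r/R)^{-k/2}dr=2RD^{1-k/2}/(k-2)$, we find
\[
  \|a_k-a_k(0,t)\|_{k-2}\le CM_k/k.
\]
On $\ell$, equation (\ref{bezout}) gives
$\xi_k=\alpha\tau\xi_k+\beta(\tau\xi_k)_x-\beta\tau b_k$. Thus
$a_k(0,t)$ is the sum of the principal parts of $-\beta\tau b_k|_\ell$.
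The function $\tau^2b_k|_\ell$ is holomorphic in $\Delta$. It is bounded
by $CM_{k-1}$ on $\Gamma$, because at each point of $\Gamma$ some
$D_i(0,t)$ equals $1$. By Cauchy's inequality, $a_k(0,t)$ is a
combination of finitely many fixed fractions $(t-t_*)^{-m}$, where
$\tau(0,0,t_*)=0$, with coefficients at most $CM_{k-1}$. These fractions
and their derivatives are bounded on the $\Omega_i$. Applying
(\ref{cauchy}) only to $a_k-a_k(0,t)$, we obtain
\begin{equation}
  \|a_k\|_k\le C(M_k/k+M_{k-1}),\qquad
  \|\partial_ta_k\|_k\le C(M_k+M_{k-1}). \label{ak}
\end{equation}

\emph{Conclusion.} Inserting (\ref{cauchy}) and (\ref{ak}) in the three
lines of (\ref{system}) in turn gives, for large $k$,
\[
  M_k\le\frac{40k}RM_{k-2}
  +C\Big(\frac{M_k}k+M_{k-1}+M_{k-2}+kM_{k-3}\Big).
\]
So the numbers $m_k=M_k(\sqrt R/7)^k/\sqrt{k!}$ satisfy
\[
  m_k\le\big(\tfrac{40}{49}+O(k^{-1/2})\big)\max(m_{k-1},m_{k-2},m_{k-3}),
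\]
and are bounded. Since $D_i(0,t)=1$ for $|t-t_i|<\delta_i$, the
proposition follows from this and (\ref{ak}).
\end{proof}

\section{Truncation of the wave function}
Put $E=e^{xz+yz^2}=\sum p_k(x,y)z^k$, $\psi=\chi E$ and
$\nabla=\partial_t+z^3$, so that
\begin{equation}
  \psi_y=L_2\psi,\qquad\nabla\psi=L_3\psi. \label{lax}
\end{equation}
For $x$ bounded and $|y|\le\eta$, Cauchy's inequality on the circle
$|z|^2=k/(4\eta)$ gives
\begin{equation}
  |p_k(x,y)|\le p_k(2|x|,2|y|)\le C(3\sqrt\eta\,)^k/\sqrt{k!}. \label{pk}
\end{equation}

Let $\cO$ be the ring of holomorphic functions on $\Delta$, and $\cO'$
that on an annulus about $\Gamma$ on which $\tau|_\ell$ has no zero. Let
$W\subset\cO'((z^{-1}))$ be the $\cO'$-span of the series
$\partial_x^i\psi|_\ell$. By (\ref{lax}) it contains all Taylor
coefficients of $\psi$ in $(x,y)$, and it is stable under $\nabla$. It
has a unique basis of the form
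\[
  f_i=z^i+\sum_{j\ge0}A_{ij}(t)z^{-j-1}\qquad(i\ge0).
\]
The $A_{ij}$ are the affine coordinates on Sato's Grassmannian.
Expanding $\nabla f_i$ in this basis gives
\begin{equation}
  A_{i+3,j}=\partial_tA_{ij}+A_{i,j+3}-\sum_{m=0}^2A_{i,2-m}A_{mj}.
  \label{riccati}
\end{equation}
The $f_i$ have poles in $\Delta$, so we need other generators.

\begin{lemma}\label{generators}
The module $W$ contains series with coefficients in $\cO$ of the form
\[
  \gamma_0=\tau-\tau_xz^{-1}+O(z^{-2}),\quad\gamma_1=z+O(1),\quad
  \gamma_2=\beta z^3+\alpha z^2+O(z),
\]
where $\tau$ and $\tau_x$ are restricted to $\ell$.
\end{lemma}

\begin{proof}
The series $\hat\psi=\tau\psi$ has holomorphic coefficients, and we take
$\gamma_0=\hat\psi|_\ell$. We have $\hat\psi_x=(\tau z+O(1))E$ and
$\hat\psi_{xx}-\hat\psi_y=(2\tau_xz+O(1))E$. Hence
\[
  \Phi=\frac{\alpha\hat\psi_x+\frac12\beta(\hat\psi_{xx}-\hat\psi_y)}
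  {\alpha\tau+\beta\tau_x}=(z+O(1))E
\]
has holomorphic coefficients near $\ell$. The restrictions of $\Phi$,
$\Phi_x$, $\Phi_{xx}$ to $\ell$ lie in $W$ and are monic of degrees
$1,2,3$. We take suitable combinations of them for $\gamma_1$ and
$\gamma_2$.
\end{proof}

For $N\ge3$, let $\gamma_i^N$ be obtained from $\gamma_i$ by deleting all
powers below $z^{-N}$. Let $W_N\subset H_N:=z^{-N}\cO[z]$ be the
$\cO$-span of all the $\nabla^k\gamma_i^N$. The element
$\nabla^k\gamma_1^N$ is monic of degree $3k+1$, while
\begin{align*}
  \nabla^{k+1}\gamma_0^N&=\tau z^{3k+3}-\tau_xz^{3k+2}+\cdots,\\
  \nabla^k\gamma_2^N&=\beta z^{3k+3}+\alpha z^{3k+2}+\cdots.
\end{align*}
By (\ref{bezout}), $W_N$ therefore has a basis consisting of
$\gamma_0^N$ and one monic element of each positive degree. So $H_N/W_N$
is free, with basis
\begin{equation}
  \beta+\alpha z^{-1},\ z^{-2},\ \dots,\ z^{-N}, \label{quot}
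\end{equation}
and $\nabla$ acts on it. Solving a linear differential equation on the
disc $\Delta$, we obtain a basis $\Lambda_1,\dots,\Lambda_N$ of the dual
module such that $\partial_t\Lambda_i(f)=\Lambda_i(\nabla f)$. Put
\[
  \phi_i=\Lambda_i(z^{-N}E)=\sum_{k\ge0}p_k(x,y)\Lambda_i(z^{k-N}).
\]
Here $\Lambda_i(z^{3k+j-N})=\partial_t^k\Lambda_i(z^{j-N})$, for
$j=0,1,2$, is locally bounded by $C^{k+1}k!$. By (\ref{pk}) the series
converges on $\C^2\times\Delta$, and its sum is free.

Modulo $\gamma_0^N$ and $z^{-2},\dots,z^{-N}$ we have
$z^{-1}\equiv\tau(\beta+\alpha z^{-1})$. By (\ref{quot}), the
restriction $\pm\det\Lambda_i(z^{-j})$ of $\Wr(\phi_1,\dots,\phi_N)$ to
$\ell$ is thus $\tau|_\ell$ times a unit of $\cO$. We divide by this unit
and obtain a holomorphic function
\begin{equation}
  \tau_N=c_N(t)\Wr(\phi_1,\dots,\phi_N),\qquad
  \tau_N|_\ell=\tau|_\ell. \label{tauN}
\end{equation}
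By Lemma \ref{closure}, it lies in the closure of $\cP$ on
$\C^2\times\Delta$.

Over $\cO'$ the module $W_N$ has a basis $f_i^N$ of the same form as the
$f_i$. Its coordinates $A_{ij}^N$ vanish for $j\ge N$ and satisfy
(\ref{riccati}).

\begin{lemma}\label{coords}
For given $i,j$ we have $A^N_{ij}=A_{ij}$ when $N$ is large. On $\Gamma$,
\[
  |A_{ij}^N|\le C\big(27/\sqrt R\,\big)^{i+j}\sqrt{i!\,j!},
\]
with $C$ independent of $i$, $j$ and $N$.
\end{lemma}

\begin{proof}
We have
\[
  f_0=\gamma_0/\tau,\quad f_1=\gamma_1-e_1f_0,\quad
  f_2=\tau\gamma_2-\beta\nabla\gamma_0-e_2f_1-e_3f_0,
\]
where $e_1,e_2,e_3\in\cO$ depend only on the terms of the $\gamma_i$ down
to $z^{-3}$. The same formulae give $f_0^N,f_1^N,f_2^N$ in terms of the
$\gamma_i^N$. This proves the first statement for $i\le2$, and
(\ref{riccati}) gives it for all $i$.

The $\gamma_i$ are $\cO'$-combinations of $\psi$, $\psi_x$, $\psi_{xx}$
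and $\nabla\psi$ on $\ell$. Put $\epsilon=9/\sqrt R$. By Proposition
\ref{gevrey} and the formulae above,
\begin{equation}
  |A_{mj}^N|\le C\epsilon^j\sqrt{j!}\qquad(m=0,1,2) \label{rows}
\end{equation}
on a fixed annulus $\dist(t,\Gamma)<\delta$, uniformly in $N$. On this
annulus put $D=1-\dist(t,\Gamma)/\delta$. We claim that
\[
  |A_{ij}^N|\,D^{i+j}\le C'2^i\epsilon^{i+j}\sqrt{(i+j)!}.
\]
Assume this for row $i$, and put $k=i+j$. After multiplication by
$D^{k+3}$, the term $A^N_{i,j+3}$ of (\ref{riccati}) is at most
$Q=C'2^i\epsilon^{k+3}\sqrt{(k+3)!}$. The derivative, by Cauchy's
inequality, and the products, by (\ref{rows}), contribute at most
$CQ/\sqrt{k+1}$, with $C$ independent of $C'$ and $N$. The total is at
most $8Q$ for $k\ge k_0$, as the claim for row $i+3$ requires. The
finitely many entries with $i+j<k_0+3$ are bounded uniformly in $N$ by
the same estimates. We choose $C'$ to cover these and the first three
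rows. The claim follows by induction, and it implies the lemma since
$(i+j)!\le2^{i+j}i!\,j!$.
\end{proof}

\begin{lemma}\label{bounded}
The $\tau_N$ are uniformly bounded for $x$ in a bounded set,
$|y|\le10^{-4}R$ and $|t|\le T$.
\end{lemma}

\begin{proof}
By the maximum principle we may take $t\in\Gamma$. The annihilator of
$W_N$ at $t$ has a basis $\Lambda'_0,\dots,\Lambda'_{N-1}$ with
$\Lambda'_j(z^{-k-1})=\delta_{jk}$ and $\Lambda'_j(z^i)=-A_{ij}^N$. Hence
$\tau_N/\tau|_\ell=\det\Lambda'_j(z^{-k-1}E)$. The determinant is
unchanged if we replace $z^{-k-1}$ by the part of $z^{-k-1}E^{-1}$ with
negative powers, since this is a unipotent change. The product of that
part with $E$ is $z^{-k-1}+\sum_{i\ge0}B_{ki}z^i$, where
\[
  B_{ki}=\sum_{m=0}^kp_m(-x,-y)\,p_{i+k+1-m}(x,y).
\]
This gives the usual formula
\begin{equation}
  \tau_N=\tau|_\ell\,\det\Big(\delta_{kj}-\sum_{i\ge0}B_{ki}A_{ij}^N
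  \Big)_{0\le k,j<N}. \label{det}
\end{equation}
Put $a=27/\sqrt R$ and $b=3\sqrt R/100$, so that $ab<1$. By (\ref{pk}),
\[
  |B_{ki}|\le p_{i+k+1}(2|x|,2|y|)\le Cb^{i+k}/\sqrt{i!\,k!}.
\]
By Lemma \ref{coords}, the sum in (\ref{det}) is at most
$Cb^ka^j\sqrt{j!/k!}$. After conjugation by a diagonal matrix, it is at
most $C(ab)^{(j+k)/2}$. The result follows from the inequality
$|\det(1-K)|\le\exp\sum|K_{kj}|$.
\end{proof}

\begin{lemma}\label{jets}
For $t\in\Gamma$, each Taylor coefficient of $\tau/\tau|_\ell$ in $(x,y)$
is a universal polynomial in finitely many $A_{ij}$. The corresponding
coefficient of $\tau_N/\tau|_\ell$ is the same polynomial in the
$A^N_{ij}$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $\psi$ lie in $W$. Expanding them in the
$f_i$ and comparing coefficients of $z^{-j-1}$ gives
\begin{equation}
  \xi_{j+1}=A_{0j}+\sum_{i+k\ge1}A_{ij}\,p_{i+k}\,\xi_k
  -\sum_{k\ge1}p_k\,\xi_{j+k+1}, \label{lin}
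\end{equation}
as formal series in $(x,y)$. Since $p_k$ is homogeneous of weight $k$,
this determines the homogeneous components of all the $\xi_k$, by
induction on the weight, as polynomials in the $A_{ij}$. By
(\ref{first}), $\xi_1$ and $\xi_2$ determine $F_x$ and $F_y$.

For $\tau_N$ and small $(x,y)$, define $\xi_k^N$ by $\xi_0^N=1$ and
$\sum_{k=0}^N\xi_k^N\partial_x^{N-k}\phi_i=0$ for all $i$. These equations
say that $\psi^N=E\sum\xi_k^Nz^{-k}$ is annihilated by the $\Lambda_i$.
So its Taylor coefficients lie in $W_N$, and (\ref{lin}) holds with the
$A_{ij}^N$. Cramer's rule, with $\partial_y\phi_i=\partial_x^2\phi_i$,
shows that $\xi_1^N$ and $\xi_2^N$ are given by (\ref{first}) with
$\tau_N$ in place of $\tau$.
\end{proof}

\section{The approximation theorem for entire solutions}

\begin{proposition}\label{converge}
Under hypothesis {\rm(H)}, the functions $\tau_N$ converge locally
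uniformly on the domain $x\in\C$, $|y|<10^{-4}R$, $|t|<T$. The limit
coincides with $\tau$ near $\ell$.
\end{proposition}

\begin{proof}
They form a normal family by Lemma \ref{bounded}. By Lemmas \ref{coords}
and \ref{jets}, any given Taylor coefficient of $\tau_N$ in $(x,y)$
equals that of $\tau$ for large $N$. This holds on $\Gamma$, and hence on
$\Delta$. So all limits of subsequences agree with $\tau$ near $\ell$.
\end{proof}

\begin{theorem}\label{entire}
Fix any sequence of non-singular curves {\rm(\ref{curve})} with
$n\to\infty$. For an entire function $\tau$ on $\C^3$ the following are
equivalent{\rm:}
\begin{enumerate}
\item[(a)] $\tau$ satisfies the bilinear KP equation {\rm(\ref{bil});}
\item[(b)] $\tau$ is a locally uniform limit of polynomials in $\cP$;
\item[(c)] $\tau$ is a locally uniform limit of $\sigma$-solutions of
  curves in the sequence.
\end{enumerate}
\end{theorem}

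\begin{proof}
Clearly (c) implies (a). Also (b) implies (c), because any given $M$
satisfies the hypotheses of Lemma \ref{tosigma} when $n$ is large.

Assume (a), with $\tau\not\equiv0$. Write $\tau=c(t)\tilde\tau$, with both
factors entire, so that $\tilde\tau$ vanishes on no plane
$t=\text{const}$. Then $\tilde\tau$ is a solution, and by Lemma
\ref{closure} we may assume $\tau=\tilde\tau$. By Lemma \ref{zeros} the
set $\{\tau=\tau_x=0\}$ has dimension at most one, so its projection to
the $(x,y)$-plane has measure zero. After a translation, it misses
$\ell$. Now (H) holds for every $R$ and for all $T$ outside a countable
set. By Proposition \ref{converge}, $\tau$ is on any compact set a
uniform limit of functions (\ref{tauN}), and these are limits of elements
of $\cP$.
\end{proof}

Taking $R$ and $T$ small in Proposition \ref{converge} gives a statement
needed in the next section. For equations in two variables it is due to
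Domrin \cite{do10,do21}.

\begin{cor}\label{extend}
If $F$ is a holomorphic solution of {\rm(\ref{pot})} near
$(x_0,y_0,t_0)$, then $e^F$ extends holomorphically to all $x\in\C$, for
$(y,t)$ in a neighbourhood of $(y_0,t_0)$.
\end{cor}

\section{The approximation theorem for smooth solutions}

\subsection{From holomorphic to entire solutions}

\begin{proposition}\label{runge}
Let $K\subset\C^3$ be compact and convex, with projection $K'$ to the
$(y,t)$-plane. Suppose that $K$ contains the graph $x=f(y,t)$ of a
polynomial over $K'$. If $F$ is a holomorphic solution of
{\rm(\ref{pot})} near $K$, then $e^F$ is a uniform limit near $K$ of
entire solutions of {\rm(\ref{bil})}.
\end{proposition}

\begin{proof}
The hypersurface $x=f(y,t)$ is non-characteristic. On it, approximate the
Cauchy data $F,F_x,F_{xx},F_{xxx}$ by polynomials in $(y,t)$, uniformly on
a convex neighbourhood of $K'$. The Cauchy--Kovalevskaya theorem gives
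solutions $F_m$ with these polynomial data near the whole hypersurface. By
Corollary \ref{extend}, $e^{F_m}$ extends to an entire solution $\tau_m$.
We show that $\ln\tau_m\to F$ near each point $(x_*,y_0,t_0)$ of $K$.

The method of majorants gives solutions with a common domain and a common
bound whenever the data have a common bound. By Montel's theorem and
uniqueness, convergent data give convergent solutions on that domain. Thus
$F_m\to F$ near $\{x_0\}\times B_\eta$, where $x_0=f(y_0,t_0)$ and
$B_\eta$ is a closed bidisc of small radius $\eta$ about $(y_0,t_0)$. We
may assume that $F$ is holomorphic near $I\times B_\eta$, where $I$ is the
segment from $x_0$ to $x_*$.

There is an absolute constant $r>0$ such that Cauchy data on $x=0$,
bounded by $1$ on the unit bidisc, give uniformly bounded solutions on the
polydisc of radius $2r$. For $(x_1,y_1,t_1)\in I\times B_\eta$ consider
the solution
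\[
  F(x_1+hx,\,y_1+h^2y,\,t_1+h^3t)-F(x_1,y_1,t_1).
\]
For all small $h>0$ its data are bounded by $\frac12$, uniformly in the
centre. Rescale $\ln\tau_m$ in the same way. We see that convergence near
$\{x_1\}\times B_{\eta'}$, with $h^2<\eta'\le\eta$, implies convergence
near $\{x_2\}\times B_{\eta'-h^2}$ whenever $|x_2-x_1|\le rh$. We reach
$x_*$ in $O(1/h)$ steps. The total loss of radius is $O(h)$, which is less
than $\eta$ for small $h$.
\end{proof}

\subsection{From smooth to holomorphic solutions}
Write $\bx=(x,y,t)$, and put
\[
  P(\zeta)=\zeta_1^4+3\kappa^2\zeta_2^2-4\zeta_1\zeta_3,\qquad
  \cN_\kappa(F)=P(\partial)F+6F_{xx}^2.
\]
We invert $P(\partial)$ by averaging over complex frequencies, as in
\cite{ma56}, and we use a Gaussian weight, as in Tr\`eves' inequality
\cite{tr59}. The relevant fact is that
$12\zeta_1^2=\partial^2P/\partial\zeta_1^2$.

\begin{proposition}\label{analytic}
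Let $F$ be a smooth solution of $\cN_\kappa(F)=0$ near a compact convex
set $K\subset\R^3$, and let $k\ge0$. There are solutions, each holomorphic
near $K$ in $\C^3$, whose derivatives of order at most $k$ converge to
those of $F$ uniformly on $K$.
\end{proposition}

\begin{proof}
For a complex measure $\mu$ on $\C^3$ and $\rho,\delta\ge0$, put
\begin{gather*}
  \check\mu(\bx)=\int e^{\zeta\cdot\bx}d\mu(\zeta),\qquad
  \|\mu\|_{\rho,\delta}=\int w_\rho(\zeta)e^{\delta|\zeta|}\,d|\mu|,\\
  w_\rho(\zeta)=(1+\rho+|\zeta|)^k\max_{\bx\in K}
  \exp(\re\zeta\cdot\bx-\rho^2x^2).
\end{gather*}
The norms for different $\rho$ are equivalent, uniformly in $\delta$, and
\begin{equation}
  \|\mu*\nu\|_{\rho,\delta}\le\|\mu\|_{0,\delta}\|\nu\|_{\rho,\delta}.
  \label{module}
\end{equation}
If the norm is finite for some $\delta>0$, then $\check\mu$ is holomorphic
near $K$. Its derivatives of order at most $k$ are bounded on $K$ by
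$\|\mu\|_{0,0}$.

\emph{A right inverse.} Let $\rho\ge1$ and $0<\delta\le1/\rho$. Let
$x_\zeta$ be the $x$-coordinate of a point where the maximum in
$w_\rho(\zeta)$ is attained. Since $K$ is convex, the exponent at any
$\bx\in K$ is below its maximum by at least $\rho^2(x-x_\zeta)^2$. In
particular $x_\zeta$ is unique and depends continuously on $\zeta$. For
$\zeta'=\zeta+(s,0,0)$ with $|s|\le9\rho$, it follows that
\[
  |e^{-sx_\zeta}|\,w_\rho(\zeta')\le10^ke^{81/4}\,w_\rho(\zeta).
\]
Among the five circles $|s|=\rho,3\rho,\dots,9\rho$, choose the first
whose distance from the four roots of $p(s)=P(\zeta')$ is at least $\rho$.
On it $|1/p|\le\rho^{-4}$ and
$|(\zeta_1+s)^2/p|=|p''/(12p)|\le\rho^{-2}$. Let $\cE$ take the unit mass
at $\zeta$ to the measure
\[
  \frac{e^{-sx_\zeta}}{p(s)}\,\frac{ds}{2\pi\sqrt{-1}\,s}
\]
on this circle of points $\zeta'$, and extend $\cE$ by integration.
Cauchy's formula and the bounds above give
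\begin{equation}
  P(\partial)(\cE\mu)^\vee=\check\mu,\qquad
  \|\cE\mu\|_{\rho,\delta}+\|\zeta_1^2\cE\mu\|_{\rho,\delta}
  \le C_k\rho^{-2}\|\mu\|_{\rho,\delta}, \label{inverse}
\end{equation}
where $C_k$ depends only on $k$.

\emph{Approximate solutions.} After a cut-off, $F$ has compact support,
and $G=\cN_\kappa(F)$ vanishes near $K$. Write $F=\check\varphi$, where
$\varphi$ has a Schwartz density on $\sqrt{-1}\,\R^3$. Put
$\theta_m=e^{\zeta\cdot\zeta/m^2}$ and $\varphi_m=\theta_m\varphi$. Then
\[
  \cN_\kappa(\check\varphi_m)=\check\nu_m+G_m,\qquad
  \nu_m=6(\zeta_1^2\varphi_m)^{*2}-6\theta_m(\zeta_1^2\varphi)^{*2},
\]
where $G_m$ is the Gaussian smoothing of $G$ with multiplier $\theta_m$.
By dominated convergence and (\ref{module}), $\|\nu_m\|_{0,0}\to0$.

By a partition of unity, $G$ is a finite sum of smooth compactly supported
functions, each supported in a half-space
$\omega\cdot\bx\ge\max_K\omega\cdot\bx+\eta$, with $|\omega|=1$ and
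$\eta>0$. For such a term $G'$, shift the Fourier integral for its
smoothing to $\re\zeta=m\omega$. There
$|\theta_m|=\exp(1-|\operatorname{Im}\zeta|^2/m^2)$, and
\[
  \Big|\int G'e^{-\zeta\cdot\bx}d\bx\Big|\,\max_Ke^{\re\zeta\cdot\bx}
  \le Ce^{-m\eta}.
\]
So $G_m$ is represented by a measure with norm
$\|\cdot\|_{0,0}=O(m^{k+3}e^{-m\eta})$, for some $\eta>0$. Altogether
$\cN_\kappa(\check\varphi_m)=\check\mu_m$, where $\|\mu_m\|_{0,0}\to0$.
Because of their Gaussian decay, $\mu_m$ and $\zeta_1^2\varphi_m$ have
finite norms for every $\delta$.

\emph{The correction.} Put $b=\|\zeta_1^2\varphi\|_{0,0}+1$, and fix
$\rho\geq1$ with $12bC_k\rho^{-2}\le\frac12$. Choose
$\delta_m\in(0,1/\rho]$ so small that $\|\mu_m\|_{0,\delta_m}\to0$ and
$\|\zeta_1^2\varphi_m\|_{0,\delta_m}\le b$. The function
$(\varphi_m+\cE\mu)^\vee$ is a solution provided that
\[
  \mu=-\mu_m-12(\zeta_1^2\varphi_m)*(\zeta_1^2\cE\mu)
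  -6(\zeta_1^2\cE\mu)^{*2}.
\]
We use the norm $\|\cdot\|_{\rho,\delta_m}$. By (\ref{module}) and
(\ref{inverse}), the linear term has norm at most $\frac12$, and the
quadratic term is bounded uniformly in $m$. For large $m$ the right hand
side is therefore a contraction of the ball of radius
$3\|\mu_m\|_{\rho,\delta_m}$. The fixed points tend to zero, and
$\|\varphi_m-\varphi\|_{0,0}\to0$, which proves the proposition.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{smooth}
Let $U$ be a smooth, real or complex, solution of {\rm(\ref{KP})} on a
convex open set $\Omega\subset\R^3$. There are functions $\tau_m$ such
that
\[
  2\partial_x^2\ln\tau_m(x,\kappa y,t)\longrightarrow U
\]
uniformly with all derivatives on every compact subset of $\Omega$, the
left hand side being regular there for large $m$. The $\tau_m$ may be
taken in $\cP$, or to be $\sigma$-solutions of curves in any sequence as
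in Theorem \ref{entire}.
\end{theorem}

\begin{proof}
A linear projection of a convex open set onto its image has a smooth
section, by a partition of unity. So we can take primitives in any
coordinate direction on such a set. Choose $F$ with $2F_{xx}=U$. Equation
(\ref{KP}) says that $\cN_\kappa(F)=a+bx$, for functions $a,b$ of $(y,t)$.
Add to $F$ a function $A+Bx$ of the same kind, with
$3\kappa^2B_{yy}=-b$ and $3\kappa^2A_{yy}=4B_t-a$. Then
$\cN_\kappa(F)=0$.

Let $K_0\subset\Omega$ be compact and convex, with projection $K'$ to the
$(y,t)$-plane. Approximating a smooth section, we find a real polynomial
whose graph over $K'$ lies in $\Omega$. Let $K$ be the convex hull of this
graph and $K_0$. We apply Proposition \ref{analytic} on $K$. To the
resulting holomorphic solutions, written in the variables
$(x,\kappa y,t)$, we apply Proposition \ref{runge} and then Theorem
\ref{entire}. In these last two steps the convergence is uniform on a
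complex neighbourhood of $K$, and the limit has no zeros, so the
logarithmic derivatives converge as well. A diagonal sequence, over the
order $k$ and an exhaustion of $\Omega$, completes the proof.
\end{proof}

\section{Cyclic trigonal curves}

\begin{theorem}\label{trigonal}
Fix any sequence of non-singular curves {\rm(\ref{curve})} with $n=3$ and
$s\to\infty$.
\begin{enumerate}
\item[(a)] An entire function $\tau(x,y)$ satisfies {\rm(\ref{bil})} if
  and only if it is a locally uniform limit of $\sigma$-solutions of these
  curves.
\item[(b)] Every smooth solution $U(x,y)$ of {\rm(\ref{KP})} on a convex
  open subset of $\R^2$ is a limit of the corresponding finite-gap
  solutions, in the sense of Theorem \ref{smooth}.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $\tau$ be a solution. We may assume $\tau(0,0)=1$, and take
$\alpha=1$, $\beta=0$. By the uniqueness in Lemma \ref{wave}, the $\xi_k$
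depend neither on $t$ nor on $R$. The same is then true of the $A_{ij}^N$
and, by (\ref{det}), of the $\tau_N$. By Proposition \ref{converge} it is
enough to approximate a fixed $\tau_N$.

Write $(f_0^N,f_1^N,f_2^N)=(1,z,z^2)\,Q(z^{-3})$, where $Q$ is a
polynomial matrix with $Q(0)=1$. Put $h=(\det Q)^{-1/3}$, with $h(0)=1$.
The matrix $hQ$ has determinant one over the local ring of holomorphic
germs at $0$, so it is a product of elementary matrices over that ring.
Truncating the Taylor series of their entries gives polynomial matrices
$Q_m$, with $\det Q_m=1$ and $Q_m(0)=1$, which converge to $hQ$ near $0$.

Let $V_m$ be the $\C[z^3]$-module generated by the three entries of
$(1,z,z^2)\,Q_m(z^{-3})$. These are Laurent polynomials of the form
$z^i+O(z^{-1})$. We use them in place of the $\gamma_i^N$ in the
construction (\ref{tauN}), with a large enough $N'$ in place of $N$, and
call the result $\tau^{(m)}$. It is independent of $t$, by (\ref{det}). As
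$Q_m^{-1}$ is also polynomial, $V_m$ contains $z^L\C[z]$ for some $L$.
Hence $\tau^{(m)}=\tau_M(x,y,0)$, where $M$ is the closure of $z^{N'}V_m$
in $\C[[z]]$. Since $z^3M\subset M$, Lemma \ref{tosigma} applies to $M$
for all large $s$.

It remains to show that $\tau^{(m)}\to\tau_N$. The first three rows of
coordinates of $V_m$ grow at most geometrically, uniformly in $m$, so they
satisfy (\ref{rows}) for every $R$. The proofs of Lemmas \ref{coords} and
\ref{bounded} show that the $\tau^{(m)}$ are locally uniformly bounded on
$\C^2$. By (\ref{riccati}), the coordinates of $V_m$ converge to those of
$h(z^{-3})W_N$. For the latter, the solution of (\ref{lin}) is given by
$h(z^{-3})\psi^N$. This has the same coefficients $\xi_1,\xi_2$ as
$\psi^N$, because $h(z^{-3})=1+O(z^{-3})$. By Lemma \ref{jets}, the Taylor
coefficients of $\tau^{(m)}$ converge to those of $\tau_N$. This proves
(a).

For (b), repeat the arguments of section 7 with $t$ and $\zeta_3$ omitted.
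The entire solutions produced in Proposition \ref{runge} are then
independent of $t$, and we use (a) in place of Theorem \ref{entire}.
\end{proof}

\end{document}
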